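# Essential singularities in inhomogeneous Ising systems of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the order at the tip of a parabolic Ising system and at the centre of an extended defect with weakened couplings. Scaling arguments predict stretched exponential laws in both cases but leave their amplitudes open, and exact calculations exist only for special two-dimensional models. Here a single formula is proved for both problems, in every dimension $d\ge2$ and for general monotonic profiles. It gives the logarithm of the local magnetization as minus a sum of inverse correlation lengths of homogeneous systems, with an explicit error bound. The exact amplitude follows for two-dimensional parabolas with free boundaries. For extended defects it is expressed through the bulk correlation length. In three dimensions the essential singularity is established, without any scaling hypothesis, for narrow paraboloids and slowly decaying defects. The method also bounds the shift of the critical point of a film by a power of its thickness.

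**Contents**

1. Introduction
2. Graded systems
3. Ordered phase with free boundaries
4. Parabolic shapes
5. Extended defects
6. Conclusion

Appendix A. Correlation inequalities
Appendix B. Transfer matrix of a strip

## 1. Introduction

Near a continuous transition, the order at a given place in a ferromagnet depends on its surroundings out to large distances. A surface or a corner therefore changes the exponent with which the local magnetization $m$ vanishes. In still less favourable surroundings the power law is lost.

Iglói, Peschel and Turban [1] reviewed two such situations. One is a system bounded by $|v|=Cu^\alpha$ with $\alpha<1$. The other is an extended defect, where the couplings at a distance $u$ from a surface are changed by $A/u^\omega$, with $A<0$ and $\omega\nu<1$. Here $\nu$ is the correlation length exponent. For these relevant perturbations their equations (4.11) and (5.23) take the form

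$$\ln m\approx-a\,C^{-1/\alpha}\,t^{-\nu(1-\alpha)/\alpha},\qquad \ln m\approx-a'\,|A|^{1/\omega}\,t^{\nu-1/\omega},\tag{1.1}$$

where $t$ is the distance from the bulk critical point. The argument assumes that $m$ is proportional to a critical correlation function at a suitable distance, and it does not fix $a$ or $a'$. They attributed the similarity of the two laws to a decay of correlations with a local length (their equation (5.26)).

Exact support has been confined to two dimensions. The surface defect is solvable there [2–4]. So is a parabola whose two edges are identified, in the Hamiltonian limit [5, 6]. For free edges there are simulations [7], but to our knowledge no calculation of $m$. Later work on surfaces is surveyed in [8].

On the rigorous side, slowly varying parameters have been studied in planar percolation [9, 10], and the existence of order in widening domains in [11]. Recent results for the three-dimensional Ising model concern uniform bulk [12, 13] and semi-infinite systems [14]. We know of no derivation of (1.1) beyond mean field theory for $d\ge3$.

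The aim of this paper is to turn the local-length picture of [1] into a theorem which holds in all dimensions and fixes the amplitudes. The results are stated in Section 2.1 and proved in Sections 2 and 3 from correlation inequalities. Sections 4 and 5 treat shapes and defects. Marginal exponents are not considered, since power laws lie within the error term.

We write $K_c$ for the critical coupling of the nearest-neighbour model on $\mathbb Z^d$. The function $G(x,y)=\langle\sigma_x\sigma_y\rangle$ always refers to free boundaries, and $G_S$ to the subsystem $S$ taken alone. Positive constants $c,c'$ may change from line to line. The sign $\simeq$ means that the ratio of the two sides tends to one.

## 2. Graded systems

Removing a spin is the same as switching off its bonds. A parabolic tip and a weakened defect are thus both systems whose couplings increase away from the point of interest. This monotonicity allows them to be treated together.

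### 2.1. General results

Write the sites as $x=(\mathbf r,\mathbf v)$ with $\mathbf r\in\mathbb Z^p$, $\mathbf v\in\mathbb Z^{d-p}$ and $1\le p\le d$. Let $e$ be the unit vector along $r_1$. The sites $ue$, $u\ge0$, form the axis.

Each site has a depth $u$. For a tip or a surface, $u=r_1$ and only $r_1\ge0$ is allowed. For a defect in the bulk, $u=\max(|r_1|,\dots,|r_k|)$ with $k\le p$. A site belongs to the system if $\mathbf v\in B_u$. For some fixed $b>1$ and $K_0>0$ we assume:

(a) The cross-sections $B_0\subset B_1\subset\cdots$ are non-empty and $|B_u|\le(u+2)^b$. If $\mathbf v\in B_u$ and $|v_i'|\le|v_i|$ for all $i$, then $\mathbf v'\in B_u$.

(b) A bond between depths $u\le u'$ has a coupling in $[K(u),K(u')]$, where $K_0\le K(0)\le K(1)\le\cdots$.

Parabolas and paraboloids have $p=1$. The parabolic cylinder has $p=2$, $d=3$. Extended defects have $p=d$, and then $\mathbf v$ is absent.

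To each depth we attach a homogeneous *reference system*, namely $\mathbb Z^p\times B_u$ with uniform coupling $K(u)$. In this system let

$$\kappa(u)=-\lim_{n\to\infty}\frac1n\ln G(0,ne).\tag{2.1}$$

This is the inverse correlation length if the reference system is disordered, and zero if it has long-range order. By (A1) it does not increase with $u$, and $\kappa(u)\le\kappa_0=-\ln\tanh K_0$. Put

$$I_N=\sum_{u=0}^{N-1}\kappa(u),\qquad I=\sum_{u=0}^\infty\kappa(u).\tag{2.2}$$

In the graded system let $G_\perp(N)=G(0,Ne)$. Let $m_N=\langle\sigma_0\rangle$ when the spins at depth $u\ge N$, and those at infinity, are fixed to $+1$. The spontaneous local magnetization is $m=\lim m_N$. The results are as follows.

i) For all $N\ge2$, both $X=G_\perp(N)$ and $X=m_N$ satisfy

$$|\ln X+I_N|\le c\left(\sqrt{I_N}\,\ln N+\ln^2N\right).\tag{2.3}$$

ii) Suppose in addition:

(c) For all $u\ge t^{-b}$, the cube of radius $u^{1/b}$ around $ue$ lies in the system and has couplings of at least $K_c+t$.

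Then, for $0<t\le t_0$, the sum $I$ is finite and

$$|\ln m+I|\le c\left(\sqrt I\,\ln\frac1t+\ln^2\frac1t\right).\tag{2.4}$$

The constants $c$ and $t_0$ depend only on $d$, $b$ and $K_0$. Thus $\ln m\simeq-I$ whenever $I$ grows faster than $\ln^2(1/t)$. No critical exponent is assumed to exist.

### 2.2. Homogeneous systems

Consider $\mathbb Z^p\times B$ with a uniform coupling and decay rate $\kappa$. In this section and the next, $|x-y|$ denotes the maximum norm of the $\mathbf r$-components alone. The estimates below are modelled on standard ones for percolation [15]; see also [12].

By (A1), $G(x,x+ne)$ is supermultiplicative in $n$. Its decay rate therefore exists and gives an upper bound for every $n$. Since $B$ is connected, the rate is the same for all $x$. If $r_1(y)=r_1(x)+n$, a reflection through $y$ gives $G(x,y)^2\le G(x,x+2ne)\le e^{-2\kappa n}$. The $p$ directions are equivalent, so

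$$G(x,y)\le e^{-\kappa|x-y|}.\tag{2.5}$$

For a lower bound, introduce the blocks $S_\ell(x)=\{y:|x-y|\le\ell\}$, which have $V=(2\ell+1)^p|B|$ sites, and

$$\varphi_\ell=\max_x\sum_{y:\,|x-y|=\ell}G_{S_\ell(x)}(x,y).$$

Iterating the Simon–Lieb inequality (A2) gives $G(x,z)\le\varphi_\ell^{\,n}$ for $|x-z|>n\ell$. Hence

$$\varphi_\ell\ge e^{-\kappa\ell}.\tag{2.6}$$

Some term of $\varphi_\ell$ is therefore at least $e^{-\kappa\ell}/V$. By symmetry it can be taken to have $x=(\mathbf 0,\mathbf v)$ and $r_1(y)=\ell$. Reflecting the block through $y$ and using (A1),

$$G_U(x,x+2\ell e)\ge V^{-2}e^{-2\kappa\ell},\qquad U=S_\ell(0)\cup S_\ell(2\ell e).$$

By (A5), $x$ can be moved to the axis. One more bond costs at most a factor $e^{-\kappa_0}$. Thus, for every $h\ge1$ and $\ell=\lfloor h/2\rfloor$,

$$G_U(0,he)\ge e^{-\kappa_0}V^{-2}e^{-\kappa h},\tag{2.7}$$

where $U$ is a single bond if $h=1$. The set $U$ lies in $r_1\ge-\ell$, and the prefactor is uniform in the temperature.

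### 2.3. Systems of finite length

To prove i), take $0<\theta\le1/2$ and divide the axis at the points

$$u_{-1}=u_0=0,\qquad u_{j+1}=\min\left(N,\;u_j+1+\lfloor\theta u_j\rfloor\right),$$

ending with $u_n=N$. The steps $h_j=u_{j+1}-u_j$ obey $h_j\le1+\theta u_j$. They also obey $h_j\le2h_{j-1}$, because $h_j<1+(1+\theta)h_{j-1}$. Except in the last step, $1+\theta u_j$ grows at least by a factor $1+\theta/2$. Hence $n\le c\,\theta^{-1}\ln N$.

For step $j$, use (2.7) in the reference system of depth $u_{j-1}$ and translate $U$ by $u_je$. All its sites then have depth at least $u_{j-1}$. They are therefore present in the graded system, with couplings of at least $K(u_{j-1})$. By (A1),

$$m_N\ge G_\perp(N)\ge N^{-cn}\exp\Big[-\sum_jh_j\kappa(u_{j-1})\Big].\tag{2.8}$$

For the upper bound, fix the spins as in $m_N$ and let $M_j$ be the supremum of $\langle\sigma_x\rangle$ over the sites of depth at most $u_j$. Apply (A2) to the sites within distance $h_j$ of such an $x$. They form a part of the reference system of depth $u_{j+1}$, with smaller or equal couplings. So (2.5) gives

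$$M_j\le N^ce^{-h_j\kappa(u_{j+1})}M_{j+1}.$$

In the last step one takes the radius $h_j-1$ to avoid the fixed spins, which only changes $c$. Since $M_n=1$,

$$m_N\le N^{cn}\exp\Big[-\sum_jh_j\kappa(u_{j+1})\Big].\tag{2.9}$$

The number $I_N$ lies between the sums in (2.8) and (2.9). Their difference is

$$\sum_jh_j\sum_{u_{j-1}<u\le u_{j+1}}[\kappa(u-1)-\kappa(u)].$$

Each $u$ occurs for at most two values of $j$, and for these $u_j\le2u$. Summation by parts then bounds the difference by

$$2\sum_{u=1}^N(1+2\theta u)[\kappa(u-1)-\kappa(u)]\le2\kappa_0+4\theta I_N.$$

The total error is at most $4\theta I_N+c\,\theta^{-1}\ln^2N$. The choice $\theta=\min(1/2,\ln N/\sqrt{I_N})$ gives (2.3).

## 3. Ordered phase with free boundaries

The error in (2.3) diverges with $N$. To reach $m$ one must show that the system is already ordered at a depth which is only a power of $1/t$. The known proofs of order in restricted geometries with free boundaries [16, 17] give no such scale.

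We obtain it in two steps. The first is a quantitative form of an argument by Lebowitz [18]. The second adapts to the two-point function the summation along lines by which Lebowitz and Pfister bounded the surface tension [19]. Throughout, $0<t\le1$ and $Q_L=\{-L,\dots,L\}^d$.

### 3.1. Cubes

Let $\langle\cdot\rangle^+$ be the bulk state with positive magnetization $m_b$. For $K\ge K_c$ one has [20, 21]

$$m_b^2\ge1-(K_c/K)^2.$$

Put $\Delta_L=\langle\sigma_0\sigma_e\rangle^+-G_{Q_L}(0,e)\ge0$. Let $Z^+$ and $Z$ be the partition functions of $Q_L$ with plus and free boundaries. For $K\le K_c+1$ they satisfy $0\le\ln(Z^+/Z)\le cL^{d-1}$.

In the $K$-derivative of this logarithm the boundary bonds contribute positively. Each inner bond $xy$ contributes at least $\Delta_{2L}$, by (A1) and $Q_L\subset x+Q_{2L}$. The derivative is thus at least $L^d\Delta_{2L}$. By the mean value theorem there is a coupling in $[K_c+t/4,K_c+t/2]$ at which $\Delta_{2L}\le c/(tL)$.

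At this coupling consider $f(x)=G_{Q_{3L}}(0,x)/\langle\sigma_0\sigma_x\rangle^+$. The denominator is at least $m_b^2\ge ct$. For neighbours $x,y\in Q_L$, inequality (A3) gives

$$|f(x)-f(y)|\le\Delta_{2L}/m_b^4\le c/(t^3L).$$

Since $f(0)=1$, one has $f\ge1/2$ up to distances $c't^3L$. Now take $L=\lfloor R/3\rfloor$ and use the monotonicity in $K$. For all $R\ge1$ and all $K\ge K_c+t/2$,

$$G_{Q_R}(0,x)\ge\mu=c_1t\qquad\text{for }x\in Q_\rho,\quad\rho=\lfloor c_2t^3R\rfloor.\tag{3.1}$$

We choose $c_2<1/3$, and $c_1\le1$ so small that $\lambda=\mu^2/2\le\tanh K_c$.

### 3.2. Tubes

Consider a finite system with uniform coupling $K\ge K_c+t/2$. Call an interval of the axis *ordered* if $G\ge\lambda$ for all pairs of its sites. A single bond is ordered.

Suppose that two intervals with a common end point are ordered at $K$, and that the system contains $x+Q_R$ for all $x$ in their union. We claim that the union is ordered at $K+\delta(R)$, where

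$$\delta(R)=\lambda^{-4}(2\rho+1)^{1-d}\le c\,t^{-3d-5}R^{1-d}.\tag{3.2}$$

By (A1), all pairs in the union have $G\ge\lambda^2$. Assume that one pair has $G(x_1,x_2)<\lambda$ at $K+\delta$, and hence on all of $[K,K+\delta]$. Put $q(y)=G(x_2,y)/G(x_1,y)$. Then (A4) gives

$$\frac{d}{dK}G(x_1,x_2)\ge\sum_{\text{bonds }yz}G(x_1,y)\,G(x_1,z)\,|q(y)-q(z)|.\tag{3.3}$$

For each $w\in Q_\rho$ orthogonal to $e$, consider the straight line from $x_1+w$ to $x_2+w$. By (3.1) and (A1), $G(x_1,y)\ge\lambda^2\mu$ all along it. At its first site, $G(x_1,y)\ge\mu$ and

$$G(x_2,y)\le G(x_1,x_2)/G(x_1,y)\le\lambda/\mu,$$

so that $q\le1/2$. In the same way $q\ge2$ at its last site.

Each line thus contributes at least $\frac32\lambda^4\mu^2=3\lambda^5$ to (3.3), and there are $(2\rho+1)^{d-1}$ disjoint lines. Therefore $G(x_1,x_2)$ grows by at least $3\lambda$ between $K$ and $K+\delta$. This contradicts the assumption and proves the claim.

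By repeated doubling, an interval of length $2^j$ inside a tube of radius $R$ is ordered at $K_c+t/2+j\delta(R)$. Take $j=\lfloor t/(2\delta)\rfloor$ and compare with (2.5). Any reference system which contains such a tube and has $K\ge K_c+t$ then satisfies

$$\kappa\le2^{-j}\ln(1/\lambda)\le c\,\ln(2/t)\,\exp\left(-c't^{3d+6}R^{d-1}\right).\tag{3.4}$$

### 3.3. Infinite systems

To prove ii), let $N$ be the smallest power of two above $t^{-2b(3d+7)}$. For $2^j\ge N$ put $\delta_j=\delta(\lfloor2^{j/b}\rfloor)$. By (3.2), $\delta_j\le c\,t^2\,2^{-j/(2b)}$. For small $t$ this implies

$$\max_j\,j\delta_j+\sum_j\delta_j\le t/2.$$

Take the union of the cubes in condition (c) for $N\le u\le2^J$, with a uniform coupling. All intervals $[2^j,2^{j+1}]$ in it are ordered at $K_c+t/2+\max j\delta_j$.

Now join these intervals, starting from the wide end. Attaching $[2^j,2^{j+1}]$ to $[2^{j+1},2^J]$ costs only $\delta_j$, because no narrower part is involved. Hence $[N,2^J]$ is ordered at $K_c+t$, whatever the value of $J$. By (A1) the same holds in the graded system, and $J\to\infty$ gives

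$$\lambda\,G_\perp(N)\le m\le m_N.\tag{3.5}$$

For $u\ge N$, the bound (3.4) with $R=\lfloor u^{1/b}\rfloor$ gives $\kappa(u)\le c\ln(2/t)\exp(-c'u^{1/(2b)}/t)$. So $0\le I-I_N\le1$ for small $t$. Both $\ln N$ and $\ln(1/\lambda)$ are of order $\ln(1/t)$. Therefore (2.3) and (3.5) imply (2.4).

## 4. Parabolic shapes

Let $p=1$, let $B_u$ be the ball of radius $w=Cu^\alpha$, and let all couplings equal $K_c+t$. Conditions (a)–(c) hold for large $b$ and small $t>0$. The rate $\kappa(u)$ is that of a strip or tube with free sides.

### 4.1. Two dimensions

The strip at depth $u$ has $W=2\lfloor Cu^\alpha\rfloor+1$ spins across. Let $K^*$ be the dual coupling, $\tanh K^*=e^{-2K}$, and put $\tau=2(K-K^*)\simeq4t$. Appendix B shows that, for $W\to\infty$ and $\tau W\to s$,

$$W\kappa\to Y(s)=\frac z{\sinh z},\qquad z\coth z=s.\tag{4.1}$$

As $s$ goes from $0$ to $\infty$, $z$ runs from $i\pi/2$ to $0$ and then along the positive real axis. Moreover, for all $W$ and $0\le\tau\le1$,

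$$W\kappa\le c\,e^{-\tau W/4}.\tag{4.2}$$

Write $I=\int_0^\infty\kappa(\lfloor u\rfloor)\,du$ and substitute $s=2C\tau u^\alpha$. Then $\kappa/\tau$ tends to $Y(s)/s$ and is bounded by $c\,e^{-c's}/s$. For $0<\alpha<1$, dominated convergence and (2.4) give

$$\ln m\simeq-a(\alpha)\,(2C)^{-1/\alpha}\,\tau^{-(1-\alpha)/\alpha},\qquad a(\alpha)=\frac1\alpha\int_0^\infty Y(s)\,s^{1/\alpha-2}\,ds.\tag{4.3}$$

This proves the first law in (1.1) for free boundaries and determines its amplitude.

For $\alpha=1/2$ the integral can be evaluated from the identity

$$Y\frac{ds}{dz}=\frac{z^2}{2\sinh z}+\frac d{dz}\,\frac{z^2\cosh z}{2\sinh^2z}.$$

The total derivative gives no contribution at either end. In the first term the path can be moved to $z=y+i\pi/2$, $y\ge0$, without crossing a pole. Taking the real part,

$$\int_0^\infty Y\,ds=\frac\pi2\int_0^\infty\frac{y\,dy}{\cosh y}=\pi\mathcal G,$$

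where $\mathcal G=0.9159\ldots$ is Catalan's constant. The tip magnetization of the ordinary parabola $v^2\le C^2u$ therefore obeys

$$\ln m\simeq-\frac{\pi\mathcal G}{2C^2\tau}\simeq-\frac{\pi\mathcal G}{8C^2(K-K_c)}.\tag{4.4}$$

Two comparisons with earlier work are possible. At $t=0$, result i) and $Y(0)=\pi/2$ give

$$\ln G_\perp(N)\simeq-\frac{\pi N^{1-\alpha}}{4C(1-\alpha)},$$

which is the conformal prediction [5].

The parabola with identified edges is not covered by our proof, but the sum $I$ can be formed with the scaling gap of a periodic strip,

$$\kappa=\frac1{2\pi}\int_{-\infty}^\infty dk\,\ln\coth\left(\tfrac12W\sqrt{k^2+\tau^2}\right).$$

This gives $I=7\zeta(3)/(16C^2\tau)$, exactly the value found in [5] with corner transfer matrices.

### 4.2. Higher dimensions

Equation (2.4) holds for every paraboloid. If the tube has the usual finite-size scaling form $w\kappa\to Y(wt^\nu)$, with a bound like (4.2), then (4.3) follows with $2C$ replaced by $C$ and $\tau$ by $t^\nu$. We do not prove this property of the homogeneous tube. The following two statements do not depend on it.

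For $\alpha\ge1$ there is no stretched exponential in any dimension. Indeed, $\kappa=0$ in the bulk for $t>0$, by (3.4). The set $U$ of the bulk bound (2.7) fits into the tube for $\ell\le c'w$. Comparison with (2.5) then gives $\kappa\le c\ln(w+2)/(w+1)$ for the tube. With $I\le I_N+1$ from Section 3.3, one finds $-\ln m\le c\ln^2(1/t)$.

For $d=3$ and $\alpha<1/2$ there is an essential singularity. The infrared bound $G(0,x)\le c/|x|$ at $K_c$ [22, 23] gives $\varphi_\ell\le cw^2/\ell$ for $w\ge1$. So $\varphi_\ell\le e^{-2}$ for some $\ell\le c'w^2$.

Each $G_S$ in $\varphi_\ell$ is a ratio of polynomials in $\tanh K$ with non-negative coefficients. Their degree is at most the number of bonds, which is of order $w^4$. Raising $K$ by $t$ therefore multiplies $\varphi_\ell$ by at most $\exp(ctw^4)$. By (2.6), $\kappa\ge c/w^2$ for $1\le w\le c't^{-1/4}$. Summing over these depths and using (2.4),

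$$-\ln m\ge c\,t^{-(1-2\alpha)/(4\alpha)}.\tag{4.5}$$

## 5. Extended defects

Now let $p=d$ and

$$K(u)=K_c+t+A(u+u_*)^{-\omega},$$

where the shift $u_*>0$ keeps all couplings positive at $t=0$. The defect may sit at a surface, or in the bulk with a core of dimension $d-k$.

### 5.1. Reduced couplings

For $A<0$ the assumptions of Section 2.1 hold, with $t/2$ in place of $t$ in (c). The reference systems are bulk systems. Hence $\kappa(u)=1/\xi(K(u))$ as long as $K(u)<K_c$, and it vanishes beyond. Here $\xi$ is the bulk correlation length along an axis. In particular, the leading term of $\ln m$ is the same for surface, plane, line and point defects.

Suppose that $\xi(K)\simeq\xi_0(K_c-K)^{-\nu}$ and $\omega\nu<1$. With $D=(|A|/t)^{1/\omega}$,

$$I\simeq\frac1{\xi_0}\int_0^D\left(|A|u^{-\omega}-t\right)^\nu du.$$

The substitution $u=Dy^{1/\omega}$ turns this into a Beta integral, and (2.4) gives

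$$\ln m\simeq-\frac{\Gamma(1+\nu)\,\Gamma(1/\omega-\nu)}{\Gamma(1/\omega)}\;\frac{|A|^{1/\omega}\,t^{\nu-1/\omega}}{\xi_0}.\tag{5.1}$$

This is the second law in (1.1), with its amplitude. At $t=0$, result i) gives

$$\ln G_\perp(N)\simeq-\frac{|A|^\nu N^{1-\omega\nu}}{\xi_0(1-\omega\nu)}.\tag{5.2}$$

For $\omega\nu\ge1$ one has $I\le c\ln(1/t)$, and so $-\ln m\le c\ln^2(1/t)$. The borderline is thus exactly $\omega\nu=1$.

Without any assumption on $\xi$, the following holds.

i) For $d=2$, $1/\xi=2(K^*-K)$. Hence (5.1) and (5.2) are valid with $\nu=1$ and $\xi_0=1/4$. This includes line and point defects in the bulk, for which the exact results in [1] concern the marginal case.

ii) For $d\ge4$, $\xi=(K_c-K)^{-1/2+o(1)}$ [23]. Hence $-\ln m=t^{1/2-1/\omega+o(1)}$ for all $\omega<2$.

iii) For $d=3$, summing (2.6) over $\ell\ge0$ shows that $\xi$ is at most the susceptibility. The latter is at most $c(K_c-K)^{-2}$ [24, 25]. Hence $\ln m\simeq-I$ with $I\ge c\,t^{2-1/\omega}$ for all $\omega<1/2$.

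### 5.2. Films and enhanced couplings

For $d\ge3$ let $K_c(R)$ be the critical coupling of the film $\mathbb Z^2\times\{-R,\dots,R\}^{d-2}$ with free surfaces. It is known to tend to $K_c$ [16, 17]. We show that, for large $R$,

$$K_c(R)-K_c\le R^{-1/8}.\tag{5.3}$$

Put $t=R^{-1/8}$ and $g(n)=G(0,ne)$ in the film. By (3.2), $\delta(R)\le ct^2$. Section 3.2 therefore gives $g(n_0)\ge\lambda$ at $K_c+3t/4$, for some $n_0\ge e^{c'/t}$. In the central plane of the film, $G$ does not increase when either coordinate difference grows [26].

Suppose that $g(n)\ge\lambda'$, where $\lambda/2\le\lambda'\le\lambda$. Apply (3.3), whose integrated form survives the thermodynamic limit, to $x_1=0$ and $x_2=2ne$. Use the $2n+1$ lines in the central plane which lie within distance $n$ of the axis. On them $G(x_1,y)\ge\lambda'^3$.

At the first site of each line, $q\le g(2n)/\lambda'$. At the last site, $q\ge\lambda'/g(2n)$. As long as $g(2n)<(1-n^{-1/2})\lambda'$, it follows that

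$$\frac{d}{dK}\,g(2n)\ge n^{1/2}(\lambda/2)^6.$$

An increase of $K$ by $(2/\lambda)^6n^{-1/2}$ thus ensures $g(2n)\ge(1-n^{-1/2})\lambda'$.

Repeat this for $n=n_0,2n_0,4n_0,\dots$. For small $t$ the increments add up to less than $t/4$, and the product of the factors $1-n^{-1/2}$ exceeds $1/2$. Hence $g(n)\ge\lambda/2$ for all $n$ at $K_c+t$, which proves (5.3).

For a surface defect with $A>0$, the layers $u\le2R$ contain such a film. At $t=0$ its couplings are at least $K_c+A(2R+u_*)^{-\omega}$. If $\omega<1/8$, this strictly exceeds $K_c(R)$ for large $R$. In $d\ge3$ the surface then orders above the bulk critical temperature, however small $A$ is.

## 6. Conclusion

Parabolic shapes and weakened defects obey the same law (2.4), and they differ only in their reference systems. In every dimension this law reduces the essential singularity, including its amplitude, to correlation lengths of homogeneous systems. In two dimensions these are known, and the amplitudes (4.3), (4.4) and (5.1) follow without further input.

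Some questions remain open. In three dimensions the explicit powers in (1.1) still require the scaling of $\xi$ and of the tube gap, and the unconditional ranges $\alpha<1/2$ and $\omega<1/2$ are smaller than expected. The exponent $1/8$ in Section 5.2 is far from the scaling value $1/\nu$. Finally, the error term would have to be reduced before power-law prefactors or marginal exponents could be resolved.

## Appendix A. Correlation inequalities

All couplings and fields are non-negative, and $\sigma_X=\prod_{x\in X}\sigma_x$. The inequalities hold in finite systems and pass to the limit.

### A.1. Griffiths and Simon–Lieb inequalities

Griffiths' inequalities [27] state that

$$\langle\sigma_X\rangle\ge0,\qquad\langle\sigma_X\sigma_{X'}\rangle\ge\langle\sigma_X\rangle\langle\sigma_{X'}\rangle.\tag{A1}$$

Thus $G(x,z)\ge G(x,y)G(y,z)$. Correlations increase when bonds are added or strengthened, or when spins are fixed to $+1$.

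Let $x\in S$ and $z\notin S$, and let $\partial S$ be the set of sites of $S$ which have a neighbour in the rest of the system. Then [28, 29]

$$G(x,z)\le\sum_{y\in\partial S}G_S(x,y)\,G(y,z).\tag{A2}$$

Fixed spins outside $S$ can be merged into the single site $z$. Then $G(\cdot,z)$ is the magnetization.

### A.2. Duplicated systems

Following Ginibre [30], take two copies $\sigma,\sigma'$ with couplings $K_X\ge K'_X\ge0$, and write $\sigma_x'=\eta_x\sigma_x$. For fixed $\eta$, the spins $\sigma$ have couplings $K_X+\eta_XK'_X\ge0$. Hence $\sigma_XF(\eta)$ has a non-negative average whenever $F\ge0$.

The choice $\sigma_x\sigma_y(1-\eta_x\eta_y)(1\pm\eta_0\eta_x)$ gives [18]

$$\langle\sigma_x\sigma_y\rangle-\langle\sigma_x\sigma_y\rangle'\ge\big|\langle\sigma_0\sigma_x\rangle\langle\sigma_0\sigma_y\rangle'-\langle\sigma_0\sigma_y\rangle\langle\sigma_0\sigma_x\rangle'\big|.\tag{A3}$$

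For identical copies, write $\sigma_i,\eta_i$ for the variables at $x_i$. The choice $\sigma_1\sigma_2\sigma_y\sigma_z(1-\eta_1\eta_2)(1-\eta_y\eta_z)(1\pm\eta_1\eta_y)$ gives

$$\langle\sigma_1\sigma_2\sigma_y\sigma_z\rangle-G(x_1,x_2)G(y,z)\ge\big|G(x_1,y)G(x_2,z)-G(x_1,z)G(x_2,y)\big|.\tag{A4}$$

Finally, let $U$ be a box in $\mathbb Z^p$ times a cross-section as in (a), with a uniform coupling. A variant of the reflection argument of [26] gives

$$G_U\big((\mathbf r,\mathbf v),(\mathbf r',\mathbf v)\big)\le G_U\big((\mathbf r,\mathbf 0),(\mathbf r',\mathbf 0)\big).\tag{A5}$$

To see this, let $v_i>0$ and fold $U$ along the plane on which this coordinate equals $v_i-1/2$. By (a), the far side is mapped into the side containing the axis. Regard the near side as $\sigma$. Regard the folded far side, completed by uncoupled spins, as $\sigma'$.

The bonds through the plane contribute positive factors $\exp(K\eta_x)$, so $\sigma_X(1-\eta_X)$ still has a non-negative average. Moving both sites one step towards the axis therefore cannot lower their correlation. Negative $v_i$ are treated by symmetry.

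## Appendix B. Transfer matrix of a strip

The spectrum of a strip with free sides and its scaling limit are known [31–33]. They are recalled here because the uniform bound (4.2) is needed.

The rate $\kappa$ is the smallest single-fermion energy $\varepsilon$. The numbers $e^{\pm\varepsilon}$ are the eigenvalues of the $2W\times2W$ matrix $\mathsf M=\mathsf M_1^{1/2}\mathsf M_2\mathsf M_1^{1/2}$. Here $\mathsf M_1$ is a hyperbolic rotation by $2K^*$ on each pair $(2n-1,2n)$, and $\mathsf M_2$ is one by $2K$ on each pair $(2n,2n+1)$.

Changing the sign of the even components inverts $\mathsf M$. The values $\cosh\varepsilon$ are therefore the eigenvalues of the submatrix with odd indices. Put $C_K=\cosh2K$ and $S_K=\sinh2K$. This submatrix is tridiagonal, with off-diagonal elements $1/2$. Its diagonal elements are $S_K+1/S_K=1+\cosh\tau$, lowered at the two ends by $(C_K-1)(C_K/S_K\pm1)/2$.

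Introduce $\gamma$ through $\cosh\varepsilon+\cosh\gamma=1+\cosh\tau$, or equivalently

$$\sinh^2(\varepsilon/2)+\sinh^2(\gamma/2)=\sinh^2(\tau/2).\tag{B1}$$

The characteristic equation is then

$$(C_K+1)\sinh(W+1)\gamma-2C_KS_K\sinh W\gamma+(C_K-1)\sinh(W-1)\gamma=0,$$

after a common factor $1/\sinh\gamma$ has been dropped. It can be written as

$$\sinh\gamma\,\coth W\gamma=C_K(S_K-\cosh\gamma)=\sinh\tau+C_K(\cosh\varepsilon-1).\tag{B2}$$

Squaring and subtracting $\sinh^2\gamma$ gives

$$S_K\sinh\varepsilon=\left|\frac{\sinh\gamma}{\sinh W\gamma}\right|.\tag{B3}$$

Let $K\ge K_c$, so that $S_K\ge1$. As $\cosh\gamma$ increases from $\cos(\pi/2W)$, the left side of (B2) rises from zero to infinity, while the middle expression falls from a non-negative value. There is thus exactly one root in this range, and it gives the smallest $\varepsilon$. At this root $\gamma$ is either real or imaginary with $|\gamma|\le\pi/(2W)$. In both cases (B3) yields $\kappa\le\pi/(2W)$.

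If $\tau W\ge\pi$, then $\kappa\le\tau/2$, and (B1) shows that $\gamma$ is real and at least $\tau/2$. Equation (B3) now gives $\kappa\le\sinh(\tau/2)/\sinh(W\tau/2)$. The two bounds together imply (4.2).

For $W\to\infty$ and $\tau W\to s$, the variable $z=W\gamma$ stays bounded by (B1). Equation (B2) becomes $z\coth z=s$, which has a unique solution on the path described in Section 4.1. Equation (B3) then gives (4.1).
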